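\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,mathrsfs}
\newcommand{\oG}{\mathsf{G}}
\newcommand{\oI}{\mathsf{I}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oJ}{\mathsf{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Decoupling and Rigidity of Gauge-Invariant Gravitational Perturbations in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local decoupled equations for the gravitational perturbations of a $(2+n)$-dimensional Einstein spacetime with a warped product metric, $n\ge3$. First, we decouple the Teukolsky-like equations of Cai and Cao by explicit differential operators, using neither a spectral expansion nor a tensor decomposition. Apart from three eigenvalues of the Lichnerowicz operator, their system is the direct sum of the three Kodama-Ishibashi master equations. As partial differential equations, two of these have order two and the third has order four. Second, we classify the decoupled second order equations on a static black hole with nonzero mass, a nondegenerate horizon of constant curvature and any cosmological constant. We allow local gauge-invariant variables of arbitrary differential order which respect the symmetries of the background and have analytic coefficients. A variable obeying such an equation vanishes on generic scalar modes, and reduces to the known master variable on generic vector and tensor modes. Hence, beyond four dimensions, this class contains no Teukolsky equation, no Regge-Wheeler equation for scalar perturbations, and no Chandrasekhar transformation of any order.
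\end{abstract}

\maketitle

\section{Introduction}

The linear perturbations of a black hole obey a large system of coupled equations with gauge freedom. Most of what is known about them was obtained by first finding a gauge-invariant variable which satisfies an equation of its own. For the four dimensional Schwarzschild black hole, this was done by Regge and Wheeler in 1957 for odd parity~\cite{RW}, and by Zerilli in 1970 for even parity~\cite{Zerilli}. The Regge-Wheeler potential is linear in the eigenvalue of the Laplacian of the sphere, so it defines a second order partial differential equation on the spacetime. The Zerilli potential has this eigenvalue in a denominator and defines no such equation. In four dimensions the defect can be removed. The Chandrasekhar transformation takes the Zerilli equation to the Regge-Wheeler equation~\cite{Chandra}, and the Teukolsky equation~\cite{Teukolsky} is a second order equation for one local variable which carries both parities.

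In 2003, Kodama and Ishibashi obtained master equations for the tensor, vector and scalar perturbations of static black holes in $2+n$ dimensions~\cite{KI} (see also~\cite{IK,HKW}). Their scalar potential has a denominator of the Zerilli kind, and they pointed out that the simple relation between the scalar and vector perturbations is lost for $n\ge3$. Durkee and Reall showed that the analogue of the Teukolsky variable decouples only if the background has a null geodesic congruence without expansion, rotation and shear~\cite{DR}. Godazgar examined the other gauge-invariant components of the Weyl tensor of the higher dimensional Schwarzschild spacetime, and found that only an antisymmetric one of boost weight zero decouples~\cite{Godazgar}. In 2013, Cai and Cao derived a closed system for three Teukolsky-like variables, valid without spectral expansion~\cite{CC}. It decouples when $n=2$ or when the warp factor is constant. They asked whether decoupled variables can be built from their three variables in general.

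Very recently, the gravitational perturbations of rotating black holes in higher dimensions have been separated by Santos~\cite{Santos} and by Zhao and Lyu~\cite{ZL,LZ}. Each separated mode obeys a second order radial equation, but the separation constants again enter through denominators. The negative results of~\cite{KI,DR,Godazgar} concern prescribed variables or transformations of a prescribed form. They leave open the possibility that some variable with more derivatives obeys a true Teukolsky or Regge-Wheeler equation. To our knowledge this has not been decided even for static black holes.

We obtain two results for all $n\ge3$. The first answers the question of Cai and Cao. Three explicit differential combinations of their variables obey decoupled equations, on any Einstein manifold, compact or not. These are the known master equations of~\cite{KI}. What is new is that the unconstrained Teukolsky-like system splits into them, with an explicit inverse. The second and main result is a classification of the decoupled second order equations, with no bound on the differential order of the variable. Only the tensor and vector master equations occur. It follows that the denominator in the scalar equation cannot be removed, that the three types of perturbation are inequivalent, and that the system of Cai and Cao has the least possible number of unknowns.

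The splitting is modelled on the commutation of the Lichnerowicz operator with the gradient and the divergence~\cite{Lich}, which we transfer to the orbit space. A related decoupling of the four dimensional Lichnerowicz equation, and the use of differential maps between radial equations, can be found in the work of Khavkine~\cite{Khavkine}. The classification builds on Chandrasekhar's observation that the Regge-Wheeler and Zerilli potentials share their high frequency (Korteweg-de Vries) integrals~\cite{Chandra}. For Darboux transformations in four dimensions, see~\cite{GJK,LS}.

In Sec.~\ref{sec:cov} we write the Teukolsky-like system as one tensor equation. It is decoupled in Sec.~\ref{sec:dec}. The classification is proved in Sec.~\ref{sec:class}, and Sec.~\ref{sec:sum} contains a summary. Two appendices supply the longer calculations.

\section{The Teukolsky-like Equations in Covariant Form}
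\label{sec:cov}

\subsection{Background spacetime}

Throughout the paper $n\ge3$. The background is $\mathscr{M}^2\times\mathscr{N}^n$ with the metric
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\gamma_{ij}dz^idz^j\, ,\qquad f=K-\bL r^2-\frac{2M}{r^{n-1}}\, ,\qquad \bL=\frac{2\Lambda}{n(n+1)}\, ,
\end{equation}
where $\gamma_{ij}$ is an Einstein metric with Ricci tensor $(n-1)K\gamma_{ij}$. The metric, volume form, covariant derivative and wave operator of the orbit space $\mathscr{M}^2$ are $g_{ab}$, $\epsilon_{ab}$, $D_a$ and $\Box$. On $\mathscr{N}^n$ we have the derivative $\hat D_i$, the Laplacian $\hat\Delta$, the Lichnerowicz operator $\hat\Delta_L=-\hat\Delta+\cdots$, and $\hat L_{ij}=\hat D_i\hat D_j-\gamma_{ij}\hat\Delta/n$. A prime means $d/dr$, and $x$ is the tortoise coordinate, so that $\partial_x=D^arD_a=f\partial_r$. With $u_a=D_ar/r$, the background satisfies
\begin{equation}
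\label{bg}
D_au_b=\frac{f'}{2r}g_{ab}-u_au_b\, ,\qquad {}^2\!R_{ab}=-\frac{f''}{2}g_{ab}\, ,\qquad f''+(n-2)\frac{f'}{r}+2(n-1)\frac{K-f}{r^2}=0\, .
\end{equation}

\subsection{Gauge-invariant variables and their equation}

For a metric perturbation $h_{MN}$, consider the gauge-invariant tensor
\begin{equation}
\label{Tdef}
T_{ab\,ij}=D_{(a}\Big[r^2D_{b)}\Big(\frac{h_{\langle ij\rangle}}{r^2}\Big)\Big]-2D_{(a}\hat D_{\langle i}h_{j\rangle b)}+\hat L_{ij}h_{ab}\, ,
\end{equation}
where angle brackets denote the symmetric traceless part. We suppress the indices $ij$ and write $\tau=T^c{}_c$. Let $\ell^a$ and $n^a$ be null vectors with $\ell^an_a=-1$. By Appendix A of~\cite{CC}, the three Teukolsky-like variables are
\begin{equation}
\Omega=-\tfrac12\ell^a\ell^bT_{ab}\, ,\qquad \bar\Omega=-\tfrac12n^an^bT_{ab}\, ,\qquad C=\tfrac12\tau\, .
\end{equation}
The three equations derived in~\cite{CC} for vacuum perturbations are the $\ell\ell$ component, the $nn$ component and the trace of
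\begin{equation}
\label{system}
\cD_2T=\lambda T\, ,\qquad \lambda\equiv\hat\Delta_L\, ,
\end{equation}
where\footnote{For the comparison, the Weyl scalar of~\cite{CC} is $nf'/r+2n(K-f)/r^2$. That paper displays the system twice, with a few differing signs. The signs here are confirmed independently in remark (1) of Sec.~\ref{sec:dec}.}
\begin{align}
\label{D2}
r^{-2}(\cD_2T)_{ab}={}&\Box T_{ab}+nu^cD_cT_{ab}+4u_{(a}D^cT_{b)c}-4u^cD_{(a}T_{b)c}+2(n-2)u_{(a}T_{b)c}u^c\nonumber\\
&+2u_au_b\tau+\Big(f''-\frac{2f'}{r}\Big)T_{ab}+\Big(\frac{f'}{r}-f''\Big)g_{ab}\tau\, .
\end{align}
The operator $\lambda$ commutes with every operator on the orbit space. We shall also use
\begin{equation}
\kappa=\lambda-2(n-1)K\, ,\qquad \mu=\lambda-nK\, ,\qquad H=\lambda-nf+\frac n2rf'=\mu+\frac{n(n+1)M}{r^{n-1}}\, .
\end{equation}

\subsection{Operators on the orbit space}

Put $X=-\tau/(n-2)$ and $W_{ab}=T_{ab}-Xg_{ab}$. For a scalar $\phi$, a vector $F_a$ and a symmetric tensor $T_{ab}$ on $\mathscr{M}^2$, define
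\begin{align}
(\oG\phi)_a&=r^2D_a\phi\, , & \oI F&=r^{2-n}D^a(r^{n-2}F_a)\, ,\nonumber\\
(\oR\phi)_a&=r^{2-n}\epsilon_{ab}D^b\phi\, , & \oC F&=r^{n+2}\epsilon^{ab}D_a(F_b/r^2)\, ,\\
(\oS F)_{ab}&=D_{(a}F_{b)}\, , & (\oJ T)_a&=2r^{4-n}D^b(r^{n-2}W_{ab})\, .\nonumber
\end{align}
Clearly $\oC\oG=0$ and $\oI\oR=0$. With the vector wave operator
\begin{equation}
\cD_1=\oG\oI+\oR\oC+2(n-1)K\, ,
\end{equation}
we have the identities
\begin{equation}
\label{ident}
\oJ\oS=\cD_1+\frac{n}{n-2}\oG\oI\, ,\qquad \cD_2\oS=\oS\cD_1\, ,\qquad \oJ\cD_2=\cD_1\oJ\, .
\end{equation}
They are proved in Appendix~\ref{app:orbit}.

\section{Decoupling of the Teukolsky-like Equations}
\label{sec:dec}

Let $T$ be any solution of Eq.~(\ref{system}). It need not come from a metric perturbation. We first treat $\lambda$ as a number with $\lambda\mu\kappa\neq0$, which we call a generic mode, and work where $fH\neq0$. The operator case is recovered in Sec.~\ref{sec:nospec}.

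\subsection{Tensor and vector type equations}

Define
\begin{equation}
\label{PsiTV}
J=\oJ T\, ,\qquad \Psi_T=\oI J\, ,\qquad \Psi_V=\oC J\, .
\end{equation}
The last identity in (\ref{ident}) gives $\cD_1J=\lambda J$, that is,
\begin{equation}
\label{Jsplit}
\oG\Psi_T+\oR\Psi_V=\kappa J\, .
\end{equation}
Applying $\oI$ and $\oC$, we obtain two decoupled equations,
\begin{align}
\label{masterT}
\Box\Psi_T+nu^aD_a\Psi_T-\frac{\kappa}{r^2}\Psi_T&=0\, ,\\
\label{masterV}
\Box\Psi_V-nu^aD_a\Psi_V-\frac{\kappa}{r^2}\Psi_V&=0\, .
\end{align}
Conversely, take any solutions of these equations and set
\begin{equation}
\label{Fdef}
F=\frac{n-2}{2(n-1)\mu\kappa}\,\oG\Psi_T+\frac{1}{\lambda\kappa}\,\oR\Psi_V\, .
\end{equation}
Then $\cD_1F=\lambda F$. By (\ref{ident}), $\oS F$ solves Eq.~(\ref{system}) and $\kappa\,\oJ\oS F=\oG\Psi_T+\oR\Psi_V$. So $\oS F$ has the prescribed $\Psi_T$ and $\Psi_V$. Comparing with Eq.~(\ref{Jsplit}), we see that every solution has a unique decomposition
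\begin{equation}
\label{split}
T=\oS F+T^S\, ,\qquad \cD_2T^S=\lambda T^S\, ,\qquad \oJ T^S=0\, ,
\end{equation}
with $F$ of the form (\ref{Fdef}).

\subsection{Scalar type equation}

For any symmetric tensor $T$, let
\begin{equation}
\label{chiXi}
\chi[T]=r^{n-1}\Big(W_{ab}D^arD^br+\frac r2f'X-r\partial_xX\Big)\, ,\qquad \Xi[T]=\lambda r^nX+nr\chi[T]\, .
\end{equation}
We show in Appendix~\ref{app:orbit} that $T^S\mapsto\Xi[T^S]$ is a bijection from the solutions of the last two equations in (\ref{split}) onto the solutions of
\begin{equation}
\label{masterS}
H\Big[\Box\Xi-nu^aD_a\Xi-\Big(\frac{\lambda-nf}{r^2}+f''\Big)\Xi\Big]=H'\big(2\partial_x\Xi-f'\Xi\big)\, .
\end{equation}
The inverse map is given by
\begin{equation}
\label{inverseS}
H\chi=\frac{f'}{2}\Xi-\partial_x\Xi\, ,\qquad \lambda r^nX=\Xi-nr\chi\, ,\qquad nD_a\chi=-\lambda r^{n-2}\big(W_{ab}D^br+nXD_ar\big)\, .
\end{equation}
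Together with $W^c{}_c=-nX$, these relations determine $T^S_{ab}$.

It remains to express $\Xi[T^S]$ through $T$. The quantity $\chi$ is the variation of the Misner-Sharp mass function~\cite{MS}
\begin{equation}
\label{mass}
\mathfrak{m}=r^{n-1}\big[K-\bL r^2-(Dr)^2\big]
\end{equation}
under $\delta g_{ab}=T_{ab}$, $\delta r=rX/2$. For $T=\oS F$ we have $X=u^aF_a+X_0$, where $X_0=-\oI F/(n-2)$. Without $X_0$ this variation is a diffeomorphism, which does not change the constant $\mathfrak m=2M$. Hence $\chi[\oS F]=r^{n-1}[(rf'/2-f)X_0-r\partial_xX_0]$. The first identity in (\ref{ident}) gives $J=\lambda F-n\oG X_0$, and therefore
\begin{equation}
\Xi[\oS F]=r^n\big(u^aJ_a+HX_0\big)\, ,\qquad \Psi_T=-2(n-1)\mu X_0\, .
\end{equation}
Thus $\mu\,\Xi[T^S]$ equals
\begin{equation}
\label{PsiS}
\Psi_S=\mu\big(\Xi[T]-r^nu^aJ_a\big)+\frac{r^nH}{2(n-1)}\Psi_T\, ,
\end{equation}
and $\Psi_S$ satisfies Eq.~(\ref{masterS}).

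\subsection{The equations without spectral expansion}
\label{sec:nospec}

The definitions (\ref{PsiTV}), (\ref{PsiS}) and the equations (\ref{masterT}), (\ref{masterV}), (\ref{masterS}) are polynomial in $\lambda$. Insert the definitions into the equations, and remove all second and higher time derivatives of $T$ by Eq.~(\ref{system}). What remains is linear in the radial derivatives of $T$ and $\partial_tT$, with coefficients polynomial in $\lambda$. For numerical $\lambda$ these derivatives are free Cauchy data, and we have shown that the expression vanishes for generic $\lambda$. So its coefficients vanish identically. The three equations therefore hold when $\lambda$ is the operator $\hat\Delta_L$, and they extend to $f=0$ by continuity. We have proved the following.

\medskip
\noindent\textbf{Result I.} \emph{Let $\mathscr N^n$ be any Einstein manifold with $n\ge3$. For every smooth solution of the Teukolsky-like system (\ref{system}), the local variables $\Psi_T$, $\Psi_V$ and $\Psi_S$ obey the decoupled equations (\ref{masterT}), (\ref{masterV}) and (\ref{masterS}). On an eigenspace of $\hat\Delta_L$ with eigenvalue different from $0$, $nK$ and $2(n-1)K$, and in a region where $fH\neq0$, the map $T\mapsto(\Psi_T,\Psi_V,\Psi_S)$ is a bijection of solution spaces. Its inverse is given by Eqs.~(\ref{Fdef}), (\ref{split}) and (\ref{inverseS}), with $\Xi=\Psi_S/\mu$.}
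\medskip

We add two remarks on the relation to the metric.

(1). In terms of the Kodama-Ishibashi variables, Eq.~(\ref{Tdef}) reads~\cite{CC}
\begin{equation}
T=\oS\oG\phi-\oS V+T^S\, ,\qquad \phi=h^{(2)}_{Tij}/r^2\, ,\qquad V_a=\hat D_iF^{(1)}_{aj}+\hat D_jF^{(1)}_{ai}\, ,\qquad T^S_{ab}=\hat L_{ij}F^{(0)}_{ab}\, .
\end{equation}
The vacuum equations in Sec.~III of~\cite{CC} are $\oI\oG\phi=\kappa\phi$ for the tensor part, and $\oR\oC V=\kappa V$, $\oI V=0$ for the vector part. For the scalar part, the traceless $ij$ equation identifies $X$ with $\hat L_{ij}F^{(0)}/r^2$, and the $ai$ equation is $\oJ T^S=0$. The $ab$ equation is then $\cD_2T^S=\lambda T^S$ by Eq.~(\ref{D2E}), and the trace of the $ij$ equation follows from the Bianchi identity. With (\ref{ident}), this rederives Eq.~(\ref{system}). It also gives
\begin{equation}
\Psi_T=\frac{2(n-1)}{n-2}\mu\kappa\,\phi\, ,\qquad \Psi_V=-\lambda\,\oC V\, ,\qquad \Psi_S=\mu\,\Xi[T^S]\, .
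\end{equation}
So our variables extract the three types of perturbation without solving any elliptic equation on $\mathscr N^n$.

(2). Let $\mathscr N^n$ be closed. By remark (1) and the inverse map, a generic mode of Eq.~(\ref{system}) comes from a vacuum perturbation if and only if $\Psi_T$, $\Psi_V$ and $\Psi_S$ are of tensor, vector and scalar type on $\mathscr N^n$, respectively. For each harmonic, exactly one of the three summands is physical. The equivalence of the two formulations stated in~\cite{CC} holds once these conditions are imposed.

\section{Classification of the Decoupled Equations}
\label{sec:class}

Equation (\ref{masterS}) has order four when $\lambda=\hat\Delta_L$. We now ask whether another variable could obey an equation of order two, and more generally which second order equations exist. In this section we assume that $M\neq0$, that $f$ has a simple zero, and that $\mathscr N^n$ is closed and has constant curvature. The signs of $K$ and $\Lambda$ are arbitrary.

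\subsection{Local variables and their radial equations}

Call a linear differential operator \emph{admissible} if it has finite order and is built from $\partial_t$, $\partial_r$, $\hat D_i$ and $\gamma_{ij}$, with coefficients which are analytic functions of $r$ on some interval. The coefficients need not be rational, and no boundary condition is imposed. A \emph{local variable} is a gauge-invariant quantity $\Psi$ obtained from $h_{MN}$ by an admissible operator. We require it to have one component on the orbit space, and to be an irreducible tensor on $\mathscr N^n$ (traceless, with a definite Young symmetry). Examples are $\Omega$, $\bar\Omega$, $C$, $\Psi_T$, $\Psi_V$ and $\Psi_S$.

A \emph{decoupled equation} is an equation $\mathcal O\Psi=0$, with $\mathcal O$ admissible and preserving the tensor type, which holds for all vacuum perturbations defined on the interval. We exclude operators which vanish identically on the type of harmonic considered. This cannot happen if $\mathcal O$ contains the term $\Box\Psi$.

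Let $h_{MN}$ be built from one scalar, vector or tensor harmonic, with Lichnerowicz eigenvalue $\lambda$. On a space of constant curvature, a commutator of two derivatives is algebraic. Contractions give zero or Laplacians, up to such commutators. Hence $\Psi$ reduces to the traceless part of a symmetrized derivative of the harmonic, whose order is fixed by the rank of $\Psi$. By Pieri's rule, the product of two symmetric tensors contains each Young symmetry at most once. So $\Psi$ is an amplitude times a single tensor $\mathbb Y$. Admissible operators act on this amplitude polynomially in $\lambda$, and each power of $\lambda$ costs two angular derivatives.

For a normalized harmonic, the squared norm of $\mathbb Y$ is a polynomial in $\lambda$. Either $\mathbb Y$ always vanishes, and there is nothing to prove, or it is nonzero for infinitely many eigenvalues. In the second case all the relations below, being rational in $\lambda$, hold identically in $\lambda$.

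Take the time dependence $e^{\sigma t}$ with $\sigma\in\mathbb C$, and put
\begin{equation}
y=\frac1r\, ,\qquad \rho=\frac{f}{r^2}=Ky^2-\bL-2My^{n+1}\, ,\qquad \partial_x=-\rho\,\partial_y\, .
\end{equation}
Subscripts $x$, $y$ and $\rho$ will denote derivatives. For $\Phi=r^{n/2}\Psi_T$, $r^{-n/2}\Psi_V$ and $r^{-n/2}\Psi_S/H$, the three master equations take the form of~\cite{KI},
\begin{equation}
\label{Q}
\Phi_{xx}=Q\Phi\, ,\qquad Q=\sigma^2+\rho(\lambda+v)\, ,
\end{equation}
where
\begin{align}
v_T&=\frac{n(n-2)}{4}f+\frac n2rf'-2(n-1)K\, ,\qquad v_V=\frac{n(n+2)}{4}f-\frac n2rf'-2(n-1)K\, ,\nonumber\\
v_S&=\frac{r^{n/2}H}{\rho}\Big(\frac{1}{r^{n/2}H}\Big)_{xx}-nf+r^2f''-r^2f'\frac{H'}{H}\, .
\end{align}
Expand $v=v_1+v_2/\lambda+\cdots$. For the tensor and vector types $v=v_1$. For the scalar type,
\begin{equation}
\label{v2}
v_1=\frac{n(n-2)}{4}f-\frac n2rf'+r^2f''\, ,\qquad v_2=2n(n^2-1)My^{n-1}(rf'-nf)\, .
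\end{equation}
As $y\to\infty$ we have $v_1\simeq-2M\alpha y^{n-1}$, with
\begin{equation}
\label{alpha}
\alpha_T=-\frac{n^2}{4}\, ,\qquad \alpha_V=\frac{3n^2}{4}\, ,\qquad \alpha_S=\frac{n(7n-8)}{4}\, .
\end{equation}

By Sec.~\ref{sec:dec}, every solution $\Phi$ gives a vacuum perturbation, through formulas polynomial in $\sigma$ and rational in $\lambda$. The amplitude of a local variable is therefore
\begin{equation}
\label{AB}
\psi=A\Phi+B\Phi_x\, ,\qquad A,B\in\mathbb M(\sigma,\lambda)\, ,
\end{equation}
where $\mathbb M$ is the field of germs of meromorphic functions of $x$ at a point. We are free to move this point slightly. Suppose from now on that $(A,B)\neq(0,0)$, and that $\Psi$ obeys a decoupled equation of order at most two.

\subsection{Normal form of the equation}
\label{sec:normal}

Let $k^2=\sigma^2+\lambda\rho$. Give $\sigma$ and $k$ weight one, and $\lambda$ weight two. Every element of $\mathbb M(\sigma,k)$ has an expansion in homogeneous terms of decreasing weight, and $\partial_x$ preserves the weight of each term.

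The determinant of the map $(\Phi,\Phi_x)\mapsto(\psi,\psi_x)$ is
\begin{equation}
N=A^2+AB_x-A_xB-QB^2\, .
\end{equation}
If $N=0$, then $B\ne0$ and $w=-A/B$ solves $w_x+w^2=Q$. The leading term of $w$ would be a square root of $\sigma^2+\lambda\rho$ in $\mathbb M(\sigma,\lambda)$, which does not exist. So $N\ne0$, and every nonzero transformation (\ref{AB}) is invertible.

The decoupled equation has the form $a\psi_{xx}+(b\sigma+c)\psi_x+d\psi=0$. Here $a,b,c\in\mathbb M$, and $d$ is a polynomial of weight at most two. Since $N\neq0$, we have $a\ne0$, and Abel's formula gives $N_x/N=-(b\sigma+c)/a$. The left side has weight at most zero, so $b=0$. After multiplying $\psi$ by a function of $x$, we obtain
\begin{equation}
\label{Qt}
\psi_{xx}=\tilde Q\psi\, ,\qquad N_x=0\, ,
\end{equation}
where $\tilde Q$ is a polynomial in $\sigma$ and $\lambda$ of weight at most two.

We shall need the transformations of Eq.~(\ref{Q}) into itself. If $\tilde Q=Q$, then $2A_x+B_{xx}=0$ and $B_{xxx}=4QB_x+2Q_xB$. Suppose that $B\neq0$. Its leading term $B_0$ satisfies $(k^2B_0^2)_x=0$, so $k^2B_0^2\in\mathbb C(\sigma,\lambda)$. But the irreducible polynomial $\sigma^2+\lambda\rho$ occurs in $k^2B_0^2$ to an odd power, and it cannot occur in an element of $\mathbb C(\sigma,\lambda)$ because $\rho$ is not constant. Hence
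\begin{equation}
\label{self}
\tilde Q=Q\quad\Longrightarrow\quad B=0\, ,\quad A\in\mathbb C(\sigma,\lambda)\, .
\end{equation}

\subsection{High frequency expansion}

The equation $w_x+w^2=Q$ has two formal solutions $w_\pm=\pm k+\cdots$, which are exchanged by $k\to-k$. Half their difference, $p$, satisfies
\begin{equation}
\label{wkb}
p^2-\frac{p_{xx}}{2p}+\frac{3p_x^2}{4p^2}=Q\, ,\qquad\text{so that}\qquad p=Q^{1/2}+\frac{Q_x^2}{32\,Q^{5/2}}+\Big(\frac{Q_x}{8\,Q^{3/2}}\Big)_x+\cdots\, .
\end{equation}
The omitted terms have weight at most $-3$. The series $\tilde w_\pm=w_\pm+\partial_x\ln(A+Bw_\pm)$ solve the Riccati equation for $\tilde Q$. Hence $\tilde Q=k^2+\sigma U+\tilde V$ with $U,\tilde V\in\mathbb M$, and
\begin{equation}
\label{plog}
\tilde p-p=\frac12\,\partial_x\ln\frac{A+Bw_+}{A+Bw_-}\, .
\end{equation}
The ratio in the logarithm is inverted by $k\to-k$. Its leading term $g$ has weight zero. Every term of negative weight in $\tilde p-p$ is therefore the derivative of a homogeneous element of $\mathbb M(\sigma,k)$ which is odd in $k$. We write $\doteq$ for equality up to such derivatives.

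Let $\mathscr G$ be the space of finite linear combinations of the functions
\begin{equation}
\rho^{\,j}\, ,\qquad (\rho-e)^{-j-1/2}\, ,\qquad j=0,1,2,\dots\, ,\quad e\in\mathbb C\, .
\end{equation}
We prove in Appendix~\ref{app:exact} that, for $Y\in\mathbb M$,
\begin{equation}
\label{exact}
Y/k\doteq0\quad\Longrightarrow\quad Y=G_x\ \text{ for some }G\in\mathscr G\, .
\end{equation}
Note that, as $y\to\infty$, an element of $\mathscr G$ is either bounded or grows like $y^{j(n+1)}$ with $j$ a positive integer.

\subsubsection{Weight zero}

Put $\zeta=k/\sigma$ and $\beta=\rho_x/(2\rho)=-\rho_y/2$, so that $\zeta_x=\beta(\zeta^2-1)/\zeta$. At weight zero, Eq.~(\ref{plog}) reads $U/\zeta=\partial_x\ln g$. Since $g(-\zeta)=1/g(\zeta)$, we can write
\begin{equation}
g=\pm\prod_j\Big(\frac{\zeta-\zeta_j}{\zeta+\zeta_j}\Big)^{m_j}\, ,
\end{equation}
with nonzero integers $m_j$ and distinct nonzero functions $\zeta_j^2(x)$. The pole of $\partial_x\ln g$ at $\zeta=\zeta_j$ is absent only if $\zeta_j$ obeys the same differential equation as $\zeta$. Then $\zeta_j^2-1$ is a constant multiple of $\rho$, and the $j$th factor contributes $2m_j\beta/(\zeta\zeta_j)$. Thus
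\begin{equation}
\label{sdef}
U=2\beta s\, ,\qquad s=m_0+\sum_{j\ge1}\frac{m_j}{\sqrt{1-\rho/e_j}}\, ,
\end{equation}
where $m_0$ is an integer, possibly zero, and the $e_j$ are distinct nonzero constants. For a Teukolsky equation, $s$ is constant and equals the spin weight up to sign.

\subsubsection{Weight minus one}

Here the condition is $(\tilde V-\rho v_1)/k-\sigma^2\beta^2s^2/k^3\doteq0$. We combine it with
\begin{equation}
\Big(\frac{\beta s^2}{k}\Big)_x=\frac{(\beta s^2)_x-\beta^2s^2}{k}+\frac{\sigma^2\beta^2s^2}{k^3}
\end{equation}
and use (\ref{exact}). This gives
\begin{equation}
\label{Qform}
\tilde Q=(\sigma+\beta s)^2+\rho(\lambda+v_1)-(\beta s^2)_x+G_x\, ,\qquad G\in\mathscr G\, .
\end{equation}

\subsection{Singular points}

Let $\mathbb F$ be the field generated over $\mathbb C(y)$ by the square roots which occur in $s$ and $G$. We first show that the transformation is algebraic. For generic numerical $(\sigma,\lambda)$, the functions $A$ and $B$ solve a system of linear ordinary differential equations over $\mathbb F$. A rational function of bounded degree is determined from finitely many of its values by linear algebra. So $A,B\in\mathbb K(\sigma,\lambda)$, where $\mathbb K\subset\mathbb M$ is the Picard-Vessiot field of finitely many such systems.

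A differential automorphism of $\mathbb K$ over $\mathbb F$ takes $(A,B)$ to another transformation from Eq.~(\ref{Q}) to Eq.~(\ref{Qt}), with the same constant determinant $N$. By (\ref{self}) the two are proportional, so they agree up to sign. The elements of a Picard-Vessiot field fixed by all its differential automorphisms are those of the base field~\cite{PS}. Therefore
\begin{equation}
A^2,\ AB,\ B^2\in\mathbb F(\sigma,\lambda)\, .
\end{equation}

Now fix generic numbers $(\sigma,\lambda)$ and continue to complex $y$. The solutions of Eq.~(\ref{Qt}) are combinations of $\Phi$ and $\Phi_x$ with algebraic coefficients. Let $\theta$ be the difference of the exponents of Eq.~(\ref{Qt}) at a point. We have two rules.
\begin{itemize}
\item[(R1)] Where Eq.~(\ref{Q}) is ordinary or regular singular, Eq.~(\ref{Qt}) is at worst regular singular, by Fuchs' criterion. If the exponents of Eq.~(\ref{Q}) are rational, so is $\theta$.
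\item[(R2)] Where Eq.~(\ref{Q}) is ordinary, Eq.~(\ref{Qt}) has no logarithmic solution. If also $\mathbb F=\mathbb C(y)$, its monodromy there is $\pm1$, and $\theta$ is a nonzero integer.
\end{itemize}

Equation (\ref{Q}) can be singular only at $y=0$, at $y=\infty$, and at the zeros of $\rho$ and $H$. The zeros of $H$ move with $\lambda$, and we keep them away from the points used below. A simple zero $y\neq0$ of $\rho$ is regular singular. So is $y=\infty$, where the exponents in $r$ are $(n/2,n/2)$ for the tensor and scalar types and $(-n/2,3n/2)$ for the vector type. If $\bL\neq0$, then $y=0$ is regular singular with exponents $(1\pm\theta_0)/2$. Here $\theta_0=n+1$, $n-1$ and $n-3$ for the tensor, vector and scalar types.

\subsubsection{Finite points}

Suppose that a constant $e$ occurs in $s$ or in $G$. If $e=0$, it occurs only in $G$. Then $\tilde Q$ is unbounded at a simple zero of $f$, so $(\rho\partial_y)^2\psi=\tilde Q\psi$ is irregular there. This contradicts (R1).

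Hence $e\ne0$. Let $m$ be the coefficient of $(1-\rho/e)^{-1/2}$ in $s$, possibly zero. Near a zero $x_0$ of $\rho-e$ of order $\nu$, use the local coordinate $\eta=x-x_0$. The terms of Eq.~(\ref{Qform}) which contain $s$ add up to
\begin{equation}
\label{local}
-\frac{m^2\nu}{2\eta^2}+o(\eta^{-2})\, .
\end{equation}
A term $(\rho-e)^{-j-1/2}$ of $G$ contributes a singularity $\eta^{-1-\nu(j+1/2)}$. By (R1) this is allowed only for $j=0$ and $\nu\le2$. There are three cases.

(a). \emph{$\rho-e$ has a simple zero $y_0\neq0$.} There $\theta^2=1-2m^2$, so $m=0$ by (R1). Then $e$ occurs in $G$, and $\tilde Q=c\,\eta^{-3/2}+O(\eta^{-1/2})$ with $c\neq0$. The solution with leading term $1$ is $1-4c\,\eta^{1/2}-4c^2\eta\ln\eta+\cdots$. This contradicts (R2), so the case does not occur.

(b). \emph{$\rho-e$ has nonzero zeros, all of them multiple.} A multiple zero $y\ne0$ satisfies
\begin{equation}
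(n+1)My^{n-1}=K\, ,\qquad (n-1)Ky^2=(n+1)(e+\bL)\, ,\qquad \rho_{yy}=-2(n-1)K\neq0\, .
\end{equation}
So there are at most two such zeros, each is double, and $y=0$ is not a zero. Hence $n=3$ and $\rho-e=-2M(y^2-y_0^2)^2$. Since (a) removes all other constants, $\mathbb F=\mathbb C(y)$. The term of $G$ proportional to $1/(y^2-y_0^2)$ contributes with opposite signs at $\pm y_0$, so $\theta_\pm^2=1-4m^2\pm c$, with $c$ proportional to its coefficient. By (R2) both numbers are at least one. Thus $m=c=0$, and this case does not occur either.

(c). \emph{The only zero of $\rho-e$ is $y=0$.} Then $K=0$, $e=-\bL$ and $\nu=n+1$. So $e$ does not occur in $G$, and $\theta^2=\theta_0^2-2m^2(n+1)$. For $n=3$ this is $16-8m^2$, $4-8m^2$ or $-8m^2$. None of these is the square of a rational number when $m\ne0$.

We conclude that $G$ is a polynomial in $\rho$, and that
\begin{equation}
\label{sleft}
s=m_0+\frac{m}{\sqrt{1+\rho/\bL}}\, ,
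\end{equation}
where the second term can be present only for $K=0$ and $n\ge4$.

\subsubsection{The curvature singularity}

At $y=\infty$, rule (R1) requires $\tilde Q=O(y^{2n})$. If $G$ is not constant, $G_x=-\rho\rho_yG_\rho$ has degree at least $2n+1$. So $G_x=0$. Then
\begin{equation}
\tilde Q\simeq4M^2\Big[\alpha-\frac{n^2-1}{4}m_0^2\Big]y^{2n}\, ,\qquad \theta^2=n^2+4\alpha-(n^2-1)m_0^2\, .
\end{equation}
By Eq.~(\ref{alpha}), $n^2+4\alpha$ is $0$, $4n^2$ or $8n(n-1)$. Each is less than $9(n^2-1)$. Since $\theta$ is rational, $|m_0|\le2$.

\subsection{The two obstructions}

\subsubsection{Weight minus two}

The series $p$ contains only odd weights. The term of weight $-2$ in $\tilde p$ is calculated in Appendix~\ref{app:exact}. It is $\doteq2\sigma Z_x/(\lambda k)$, where
\begin{equation}
\label{Z}
Z=-\frac{s\,v_1}{4}+\frac{\rho_{yy}}{24}\big(s^3-s+\rho s_\rho\big)+\frac{\rho_y^2}{48}\big(6s^2s_\rho+\rho s_{\rho\rho}\big)\, .
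\end{equation}
By (\ref{exact}), $Z\in\mathscr G$. So $Z$ cannot grow like a power of $y$ strictly between $0$ and $n+1$.

If $m_0\neq0$, the leading term of $Z$ at $y=\infty$ is
\begin{equation}
\frac{Mm_0}{2}\Big[\alpha-\frac{n(n+1)}{6}(m_0^2-1)\Big]y^{n-1}\, .
\end{equation}
It must vanish. For $|m_0|=1$ this requires $\alpha=0$, which is false. For $|m_0|=2$ it requires $\alpha=n(n+1)/2$. This never holds for $\alpha_T$, and it holds for $\alpha_V$ or $\alpha_S$ only when $n=2$. Hence $m_0=0$.

If $m\neq0$ in Eq.~(\ref{sleft}), then $n\ge4$, and the leading term of $Z$ is
\begin{equation}
\frac{M}{2}\Big[\alpha+\frac{(n+1)(3n-1)}{16}\Big]s\,y^{n-1}\ \propto\ y^{(n-3)/2}\, .
\end{equation}
The bracket is at least $(n-1)^2/16$, its value for $\alpha_T$. This growth is forbidden. We arrive at
\begin{equation}
\label{Qfinal}
s=0\, ,\qquad \tilde Q=\sigma^2+\rho(\lambda+v_1)\, .
\end{equation}
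For the tensor and vector types this says $\tilde Q=Q$, and (\ref{self}) applies.

\subsubsection{Weight minus three}

For the scalar type, Eq.~(\ref{Qfinal}) gives $Q-\tilde Q=\rho v_2/\lambda+\cdots$. By the first equation in (\ref{wkb}), the leading term of $p-\tilde p$ is $\rho v_2/(2\lambda k)$. So (\ref{exact}) implies that $\int v_2\,dy\in\mathscr G$. By Eq.~(\ref{v2}), $v_2$ is a polynomial in $y$ with leading term
\begin{equation}
4n(n^2-1)(2n-1)M^2y^{2n-2}\, .
\end{equation}
Hence $n+1$ must divide $2n-1=2(n+1)-3$. This is impossible for $n\ge3$, so $A=B=0$ for the scalar type.

Finally, the solutions proportional to $e^{\sigma t}$, with $\sigma$ arbitrary, span all finite jets of solutions at a point. Our conclusions thus hold for any time dependence. This completes the proof of the main result.

\medskip
\noindent\textbf{Result II.} \emph{Let $n\ge3$ and $M\neq0$, let $f$ have a simple zero, and let $\mathscr N^n$ be a closed space of constant curvature. Suppose that a local variable $\Psi$, of any differential order, obeys a decoupled equation of order at most two. Then $\Psi$ vanishes on every generic scalar mode. On generic tensor or vector modes, its amplitude has the form $a(r)\,c(\partial_t,\lambda)\Phi$, where $c$ has constant coefficients. Unless this amplitude vanishes, its equation is (\ref{masterT}) or (\ref{masterV}), up to multiplication of the unknown and of the equation by functions of $r$.}

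\subsection{Some consequences}

(1). \emph{There is no Teukolsky equation.} Both equations allowed by Result II are realized, by $\Psi_T$ and $\Psi_V$, so the list is complete. Neither has nonzero spin weight, and no variable in the list sees all polarizations. As a check, set $n=2$ in our formulas. Then $Z$ is constant for the vector type with $s=\pm2$, and $v_2\propto\rho_y$ for the scalar type. Both obstructions disappear, as the Teukolsky equation and the Chandrasekhar transformation require.

(2). \emph{The three types are inequivalent.} There is no nonzero transformation (\ref{AB}) between two different master equations, even after a constant shift of $\lambda$. Indeed, such a transformation is invertible, so we may take its target to be the tensor or the vector equation. Both are of second order, and the proof above applies. It excludes a scalar source, and otherwise gives $\tilde Q=Q$, whereas $\alpha_T\ne\alpha_V$. This extends the observation of~\cite{KI} to every differential order.

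(3). \emph{Order four is optimal for a wave equation on the orbit space.} Consider a decoupled equation with at most two derivatives along $\mathscr M^2$ and of total order three. Its third order part is $\lambda(a\partial_x+b\sigma)$. Inserting the formal solutions gives $\pm ak+b\sigma=0$, so $a=b=0$. Result II then applies. Therefore Eq.~(\ref{masterS}) has the least order among such equations for scalar perturbations.

(4). \emph{Three unknowns are necessary.} Take $j$ variables built from $T_{ab}$ with $\partial_t$, $\partial_r$, $\hat\Delta_L$ and analytic functions of $r$. Suppose that they obey a closed system of wave equations on $\mathscr M^2$ built in the same way, and that each of the three types is detected by at least one of them. Over $\mathbb M(\sigma,\lambda)$, the three pairs $(\Phi,\Phi_x)$ span a six dimensional differential module. Its three summands are simple by Sec.~\ref{sec:normal}, and pairwise non-isomorphic by (2). The variables and their $x$ derivatives span a submodule with a nonzero projection on each summand. This must be the whole module, so $2j\ge6$. The system of Cai and Cao attains the bound.

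\section{Summary and discussion}
\label{sec:sum}

We have decoupled the Teukolsky-like equations of~\cite{CC} for all $n\ge3$. The variables (\ref{PsiTV}) and (\ref{PsiS}) are local, and they obey Eqs.~(\ref{masterT}), (\ref{masterV}) and (\ref{masterS}) on any Einstein manifold. For generic modes the transformation is invertible, and it identifies the solutions which come from the metric.

We have also shown that, for the black holes of Sec.~\ref{sec:class}, the tensor and vector master equations are the only decoupled second order equations. The failure of decoupling found for the Weyl components in~\cite{DR,Godazgar} therefore cannot be repaired by adding derivatives. The proof uses only the local form of the equations, so the result is independent of boundary conditions.

The classification assumes time independent analytic coefficients, and operators which do not involve the volume form of $\mathscr N^n$. It does not exclude third order equations with three derivatives along the orbit space. Matter fields and rotation have not been treated. For the rotating black holes of~\cite{Santos,ZL,LZ}, it shows only that a second order decoupled equation with an admissible static limit must lose the scalar perturbations in that limit. It would be interesting to apply the method directly to their separated equations.

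\appendix

\section{Identities on the Orbit Space}
\label{app:orbit}

\subsection{Proof of the identities (\ref{ident})}

Let $\varphi_{ba}=D_bF_a-D_aF_b$, and put
\begin{equation}
P_a=\big[D^b+(n-2)u^b\big]\varphi_{ba}-2D_a(u^bF_b)+2u_a\oI F\, .
\end{equation}
From Eq.~(\ref{bg}) we have
\begin{align}
2D^bD_{(a}F_{b)}&=D^b\varphi_{ba}+2D_aD^bF_b-f''F_a\, ,\nonumber\\
2u^bD_{(a}F_{b)}&=u^b\varphi_{ba}+2D_a(u^bF_b)-\frac{f'}{r}F_a+2u_au^bF_b\, .
\end{align}
Using these and $D^bF_b=\oI F-(n-2)u^bF_b$, we find
\begin{align}
r^{-2}(\oJ\oS F)_a&=P_a+2(n-1)\frac{K-f}{r^2}F_a+\frac{2(n-1)}{n-2}D_a\oI F\, ,\nonumber\\
r^{-2}(\oR\oC F)_a&=(D^b+nu^b)(\varphi_{ba}-2u_bF_a+2u_aF_b)=P_a-2(n-1)\frac{f}{r^2}F_a\, .
\end{align}
Their difference is the first identity.

For an arbitrary pair $(g_{ab},r)$, the vacuum equations of the warped product are $\mathcal R_{ab}=0$ and $\mathcal R=0$, where
\begin{equation}
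\mathcal R_{ab}={}^2\!R_{ab}-n\frac{D_aD_br}{r}-(n+1)\bL g_{ab}\, ,\qquad \mathcal R=-\frac{\Box r}{r}+(n-1)\frac{K-(Dr)^2}{r^2}-(n+1)\bL\, .
\end{equation}
Under $\delta g_{ab}=T_{ab}$ and $\delta r=rX/2$,
\begin{align}
\label{dR}
2\delta\mathcal R_{ab}={}&-\Box T_{ab}+2D_{(a}D^cT_{b)c}-D_aD_b\tau+nu^c\big(2D_{(a}T_{b)c}-D_cT_{ab}\big)\nonumber\\
&+\Big(\frac{nf'}{r}-f''\Big)T_{ab}+f''g_{ab}\tau-\frac{n}{r^2}(\oS\oG X)_{ab}\, .
\end{align}
Set $X=-\tau/(n-2)$ and expand $\oS\oJ T$ with Eq.~(\ref{bg}). Comparison with Eq.~(\ref{D2}) gives
\begin{equation}
\label{D2E}
(\cD_2T)_{ab}=(\oS\oJ T)_{ab}-2r^2\delta\mathcal R_{ab}\, .
\end{equation}
For $T=\oS F$ the variation is a diffeomorphism, apart from the piece $X_0=-\oI F/(n-2)$ of $X$. So $2r^2\delta\mathcal R_{ab}=-n(\oS\oG X_0)_{ab}$. Together with the first identity, this gives $\cD_2\oS=\oS\cD_1$.

The third identity is the formal adjoint of the second. Use the nondegenerate symmetric pairings
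\begin{equation}
\langle\bar T,T\rangle=\int r^{n-2}\Big(\bar T^{ab}T_{ab}+\frac{\bar\tau\tau}{n-2}\Big)\, ,\qquad \langle\bar F,F\rangle=\int r^{n-4}\bar F^aF_a\, .
\end{equation}
The adjoint of $\oS$ is $-\oJ/2$. The operator $\cD_1$ is symmetric, because
\begin{equation}
\langle\bar F,(\oG\oI+\oR\oC)F\rangle=\int\big(r^{-n-2}\,\oC\bar F\,\oC F-r^{n-2}\,\oI\bar F\,\oI F\big)\, .
\end{equation}
In Eq.~(\ref{D2}), the first two terms are symmetric for the weight $r^n$. The next two are traceless, and contribute $4\int r^n\bar T^{a}{}_b(u_aD_c-u_cD_a)T^{bc}$. This is symmetric because $r^nu_a$ is a gradient. The algebraic terms are symmetric by inspection. So $\cD_2$ is symmetric, and $\oJ\cD_2=\cD_1\oJ$.

\subsection{The solutions with $\oJ T=0$}

The use of the Kodama vector $\epsilon^{ab}D_br$ below follows~\cite{CC}. For the same variation,
\begin{equation}
2\delta\mathcal R=-\Box X-2nu^aD_aX+2u^bD^aT_{ab}-u^aD_a\tau+\frac{f'}{r}\tau+2(n-1)\Big(u^au^bT_{ab}-\frac{KX}{r^2}\Big)\, .
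\end{equation}
If $\oJ T=0$, then $u^bD^aT_{ab}=u^aD_aX-(n-2)u^au^bT_{ab}-f\tau/r^2$, and Eq.~(\ref{bg}) gives
\begin{equation}
2\delta\mathcal R=\frac{\tr\cD_2T}{(n-2)r^2}=-\big(\Box X+nu^aD_aX-f''X-2u^au^bW_{ab}\big)\, .
\end{equation}
Let $\mathcal E_{ab}=\mathcal R_{ab}-\frac12g_{ab}(\mathcal R^c{}_c+n\mathcal R)$. By Eq.~(\ref{D2E}),
\begin{equation}
-2r^2\delta\mathcal E_{ab}=(\cD_2T)_{ab}+\frac{g_{ab}}{n-2}\,\tr\cD_2T\, .
\end{equation}
So, when $\oJ T=0$, Eq.~(\ref{system}) is equivalent to the vanishing of $\mathcal Z_{ab}=2\delta\mathcal E_{ab}+\lambda W_{ab}/r^2$. For $f\ne0$, this holds if and only if $\mathcal Z^c{}_c$ and $(\mathcal Z_{ab}-g_{ab}\mathcal Z^c{}_c)D^br$ vanish. Differentiating Eq.~(\ref{mass}) gives the standard identity $nD_a\mathfrak m=2r^n(\mathcal E_{ab}-g_{ab}\mathcal E^c{}_c)D^br$. The two conditions are therefore
\begin{gather}
\label{Aa}
\Box X+nu^aD_aX-f''X-2u^au^bW_{ab}=\frac{\lambda}{r^2}X\, ,\\
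\label{Ab}
nD_a\chi=-\lambda r^{n-2}\big(W_{ab}D^br+nXD_ar\big)\, .
\end{gather}
Given Eq.~(\ref{Ab}), the component of $\oJ T=0$ along the Kodama vector is its curl, and holds automatically. The component along $D^ar$ is equivalent to
\begin{equation}
\label{Ac}
\Box\chi=-\lambda\Big(\partial_x+\frac{f'}{2}\Big)(r^{n-2}X)\, .
\end{equation}

Contract Eq.~(\ref{Ab}) with $D^ar$, and use the result to eliminate $W_{ab}D^arD^br$. The definition (\ref{chiXi}) of $\chi$ becomes the first relation in (\ref{inverseS}). The sum of $\lambda r^n$ times Eq.~(\ref{Aa}) and $nr$ times Eq.~(\ref{Ac}) becomes
\begin{equation}
\label{Ad}
\Box\Xi=\Big(\frac{H}{r^2}+f''\Big)\lambda r^nX+nf'\chi=\Big(\frac{H}{r^2}+f''\Big)\Xi-\Big(\frac{nH}{r}+2H'\Big)\chi\, .
\end{equation}
Eliminating $\chi$ gives Eq.~(\ref{masterS}).

Conversely, let $\Xi$ solve Eq.~(\ref{masterS}), and define $\chi$, $X$ and $W_{ab}$ by (\ref{inverseS}). Then $\chi=\chi[T]$, and Eqs.~(\ref{Ab}) and (\ref{Ad}) hold. Apply $\Box$ to the first relation in (\ref{inverseS}), and use Eq.~(\ref{Ad}) with $\Box\partial_x=(\partial_x+f')\Box$. This gives
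\begin{equation}
H\Big[\Box\chi+\lambda\Big(\partial_x+\frac{f'}{2}\Big)(r^{n-2}X)\Big]=f\Big(H''\chi-\lambda H'r^{n-2}X-\frac{f'''}{2}\Xi\Big)\, .
\end{equation}
The right side vanishes, because $H''=-nH'/r=nrf'''/2$. So Eq.~(\ref{Ac}) holds, and then Eq.~(\ref{Aa}) follows from Eq.~(\ref{Ad}). This proves the bijection.

\section{Total Derivatives}
\label{app:exact}

\subsection{Proof of (\ref{exact})}

Put $E=-\sigma^2/\lambda$, so that $k^2=\lambda(\rho-E)$. An element of weight $-1$ which is odd in $k$ has the form $kR/\lambda$, with $R\in\mathbb M(E)$. Taking $\rho$ as the independent variable, the equation $(kR/\lambda)_x=Y/k$ becomes
\begin{equation}
\label{Req}
(\rho-E)R_\rho+\tfrac12R=Y/\rho_x\, .
\end{equation}
The right side does not depend on $E$.

Suppose that $R$ has a pole of order $j$ at $E=e(\rho)$. If $e$ is neither constant nor equal to $\rho$, the left side has a pole of order $j+1$. If $e=\rho$, it has a pole of order $j$, whose coefficient is $\frac12-j$ times that of $R$. So all poles lie at constants.

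For a principal part $\sum_{i=1}^ja_i(E-e)^{-i}$, Eq.~(\ref{Req}) requires
\begin{equation}
(\rho-e)\,\partial_\rho a_i+\tfrac12a_i=\partial_\rho a_{i+1}\, ,\qquad a_{j+1}=0\, .
\end{equation}
By descending induction, each $a_i$ is a combination of the powers $(\rho-e)^{-l-1/2}$ with $l\ge0$. This principal part contributes $-\partial_\rho a_1$ to $Y/\rho_x$.

For the polynomial part $\sum_{i=0}^ja_iE^i$, the conditions are $\partial_\rho a_j=0$ and $\partial_\rho a_{i-1}=\rho\,\partial_\rho a_i+\frac12a_i$. So these $a_i$ are polynomials in $\rho$, and so is their contribution to $Y/\rho_x$. Hence $Y/\rho_x=G_\rho$ with $G\in\mathscr G$.

\subsection{The term of weight minus two}

Let $b=s/\rho$ and $\Sigma=\rho_x^2$. With $G_x=0$, Eq.~(\ref{Qform}) reads $\tilde Q=k^2+Q_1+Q_2$, where
\begin{equation}
Q_1=\sigma b\rho_x\, ,\qquad Q_2=\rho v_1+\tfrac14b^2\Sigma-\tfrac12(\rho b^2)_\rho\Sigma-\tfrac14\rho b^2\Sigma_\rho\, .
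\end{equation}
By Eq.~(\ref{wkb}), the term of weight $-2$ in $\tilde p$ is
\begin{equation}
\tilde p_{-2}\doteq-\frac{Q_1Q_2}{4k^3}+\frac{Q_1^3}{16k^5}+\frac{\lambda\rho_x\,\partial_xQ_{1}}{16k^5}-\frac{5\lambda^2\Sigma\,Q_1}{64k^7}\, .
\end{equation}
We use $\sigma^2=k^2-\lambda\rho$ and integrate by parts with
\begin{equation}
\label{parts}
\frac{\lambda\,a\,\rho_x}{k^{i+2}}\doteq\frac2i\,\frac{a_\rho\,\rho_x}{k^i}\, ,\qquad a\in\mathbb M\, ,\quad i\ \text{odd}\, .
\end{equation}
This gives $\tilde p_{-2}\doteq\sigma\rho_xZ/k^3$, with
\begin{equation}
Z=-\frac{bQ_2}{4}+\frac{b^3\Sigma}{16}-\frac{(\rho b^3\Sigma)_\rho}{24}+\frac{(b_\rho\Sigma)_\rho}{48}\, .
\end{equation}
One more use of Eq.~(\ref{parts}) gives $\tilde p_{-2}\doteq2\sigma Z_x/(\lambda k)$. Substituting $Q_2$, we have
\begin{equation}
Z=-\frac{s\,v_1}{4}+\Sigma\Big(\frac{b^3}{12}+\frac{\rho b^2b_\rho}{8}+\frac{b_{\rho\rho}}{48}\Big)+\frac{\Sigma_\rho}{48}\big(\rho b^3+b_\rho\big)\, .
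\end{equation}
With $\Sigma=\rho^2\rho_y^2$ and $\Sigma_\rho=2\rho\rho_y^2+2\rho^2\rho_{yy}$, this is Eq.~(\ref{Z}).

\end{document}
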